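\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Infinity Duality by Iterated Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tradler and Zeinalian that the rational simplicial chains of a compact triangulated Poincar\'e duality space form an A$_\infty$ coalgebra with $\infty$ duality. A simplex is an iterated cone on its last vertex. The same iteration, performed with perturbed cone operators, is a closed formula for the co-inner product. One geometric series defines these operators and also inverts the duality map. The proof applies to every local A$_\infty$ structure, including the strict Alexander--Whitney coalgebra. An appendix sums the series for curves and surfaces.
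\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact triangulated Poincar\'e duality space of dimension $d$, and let $C=C_\bullet X$ be its complex of rational simplicial chains. Capping with a fundamental cycle $\mu$ gives a quasi-isomorphism $C^\bullet X\to C_{d-\bullet}X$, which respects the two-sided action of the cochains only up to homotopy. Tradler and Zeinalian \cite{TZ} proved that a symmetric and coherent system of such homotopies can be chosen locally, making $C$ an A$_\infty$ coalgebra with $\infty$ duality. By \cite{T2}, this yields a BV structure on Hochschild cohomology, an algebraic counterpart of the one found by Chas and Sullivan \cite{CS}. In this paper we give a simpler proof of their theorem.

We first recall the earlier work. The proof in \cite{TZ} has three parts. An obstruction argument of Sullivan extends a cocommutative diagonal to a local A$_\infty$ structure. A second obstruction argument, by induction on both the tensor degree and the skeleton, produces a chain map $\chi$ from $C$ to the complex $B^C_CC$ of co-inner products. Finally, a minimal model theorem for cobimodules shows that the symmetrization of $\chi(\mu)$ is invertible. Longoni and Tradler \cite{LT} adapted the obstruction arguments to the commutative operad, and Poirier and Tradler \cite{PT} worked out the $2$-simplex modulo $2$. The work closest to ours is that of Fernandez, Rivera and Tradler \cite{FRT}. For the Alexander--Whitney coalgebra they give two explicit chain maps from $C$ to a coHochschild complex, and they point out the application to Calabi--Yau structures. One map is a signed sum over sequences of overlapping intervals, and the other is built from two coproducts and an antipode on the cobar construction.

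Our starting point is the cone operator $k_v[w_0,\dots,w_m]=[v,w_0,\dots,w_m]$. Every simplex can be written as
$$[v_0,\dots,v_n]=k_{v_0}k_{v_1}\cdots k_{v_{n-1}}(v_n),$$
and the formula for its boundary follows from the single identity $\partial k_v+k_v\partial=1-v\epsilon$, where $\epsilon$ is the augmentation. We show that a geometric series turns $k_v$ into an operator $H_v$ on co-inner products which satisfies the same identity in all degrees $\geq0$. Therefore
$$\chi[v_0,\dots,v_n]=H_{v_0}H_{v_1}\cdots H_{v_{n-1}}(v_n\otimes v_n)$$
is a chain map. Each of the three parts of the original proof is thereby removed or replaced:

\begin{itemize}
\item[i)] No A$_\infty$ structure has to be constructed. Any local one may be used, and the Alexander--Whitney coproduct already is one.
\item[ii)] The double induction becomes the product above, which is verified by a telescoping sum.
\item[iii)] The minimal model theorem becomes the same geometric series, applied to a mapping cone.
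\end{itemize}

\begin{remark}
The tools are classical. The series is that of the homological perturbation lemma \cite{Sh,Br,Cr}; we prove the one identity that we need. Building chain maps from contractions is the method of acyclic models \cite{EM} in explicit form, and Brumfiel and Morgan \cite{BM} obtain the Alexander--Whitney diagonal in this way. Products of homotopies indexed by vertices occur in Dupont's contraction \cite{Du}; see \cite[Section 3]{G}. The plan of evaluating a local chain map on $\mu$ and symmetrizing is from \cite{TZ}. Our contribution is the cone identity on $B^C_CC$ for an arbitrary local structure, and the resulting formula for $\chi$.
\end{remark}

Section 2 contains the definitions and the geometric series. In Section 3 we construct $\chi$, prove the main result, Theorem \ref{main}, and deduce the BV structures. The hypotheses of \cite{TZ} also allow simplices with identified faces and a prescribed lowest component of $\chi$; Proposition \ref{general} obtains this variant from the same cone identity. Appendix \ref{low} is an illustration and is not used in the proofs.

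\section{Algebraic definitions}

\subsection{A$_\infty$ coalgebras and cobimodules}

We follow \cite{T1,TZ}. The ground field is $\mathbb Q$, differentials have degree $-1$, and the Koszul sign rule is in force. Products of graded spaces are taken degreewise, and maps between them are continuous.

Let $(C,\partial)$ be a finite dimensional complex, let $sC$ be $C$ with degrees lowered by one, and let $BC=\prod_{i\geq0}(sC)^{\otimes i}$. An \emph{A$_\infty$ coalgebra} structure is a derivation $D=D_1+D_2+\cdots$ of $BC$ of degree $-1$ with $D^2=0$, where $D_i(sC)\subset(sC)^{\otimes i}$ and $D_1(sc)=-s\partial c$. A coassociative chain map $\Delta c=\sum c'\otimes c''$ gives the example
\begin{equation}\label{cobar}
D(sc)=-s\partial c+\sum(-1)^{|c'|}sc'\,sc''.
\end{equation}

An \emph{A$_\infty$ cobimodule} is a graded space $M$ together with a differential on
$$B^MC=\prod_{i,j\geq0}(sC)^{\otimes i}\otimes M\otimes(sC)^{\otimes j}$$
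which makes it a differential graded bimodule over $(BC,D)$. A \emph{cobimodule map} $F:B^MC\to B^NC$ is a closed bimodule map. Its lowest component $F_{0,0}:M\to N$ is a chain map.

We think of tensors as words. Letters from $sC$ are called \emph{ordinary}, and the \emph{weight} of a word is its number of ordinary letters. The other letters are called \emph{special} and are underlined.

To make $C$ itself a cobimodule, let $\delta:BC\to B^CC$ be the derivation of degree $1$ with $\delta(sc)=\un c$, and put $D^C(\un c)=-\delta D(sc)$. The dual of the free bimodule $B^CC$, formed by taking bimodule maps to $BC\,\hat\otimes\,BC$, is the cobimodule $B^{C^*}C$.

\subsection{A geometric series and invertibility}

Let $W=\prod_{n\geq0}W_n$ be a graded space decomposed by weight, with a differential $\D$ that does not lower weight. We write $\D=\partial+\D_+$, where $\partial$ preserves weight and $\D_+$ raises it. Note that $\partial^2=0$.

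\begin{lem}\label{series}
Let $K$ be an operator of degree $1$ on $W$ which preserves weight, and put
$$P=1-\partial K-K\partial,\qquad H=\sum_{j\geq0}(-K\D_+)^jK.$$
Then
$$\D H+H\D=1-(1+K\D_+)^{-1}\,P\,(1+\D_+K)^{-1}.$$
\end{lem}

\begin{proof}
The series converges and the inverses exist because $\D_+$ raises weight. Since $(1+K\D_+)H=K=H(1+\D_+K)$, we have
\begin{align*}
&(1+K\D_+)(\D H+H\D-1)(1+\D_+K)\\
&\qquad=(1+K\D_+)\D K+K\D(1+\D_+K)-(1+K\D_+)(1+\D_+K)\\
&\qquad=-P+K(\D_+\D+\D\D_+-\D_+^2)K.
\end{align*}
The last bracket equals $\D^2-\partial^2=0$.
\end{proof}

\begin{prop}\label{invert}
Let $F:B^MC\to B^NC$ be a cobimodule map, of any degree, such that $F_{0,0}$ is a quasi-isomorphism. Then $F$ is a homotopy equivalence of cobimodules.
\end{prop}

\begin{proof}
The mapping cone of $F$ is a cobimodule $(B^QC,\D)$, where $Q$ is the mapping cone of $F_{0,0}$. As $Q$ is acyclic, it has a contraction $k$ with $k^2=0$. Apply Lemma \ref{series} to the bimodule map $K=1\otimes k\otimes1$. Here $P=0$, so $H$ contracts $B^QC$.

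Since $K^2=0$, we may also write $H=K\sum_j(-\D_+K-K\D_+)^j$. The graded commutator of a derivation with a bimodule map is a bimodule map, so $H$ is a bimodule map. Its component $B^NC\to B^MC$ is thus a homotopy inverse of $F$.
\end{proof}

\subsection{Co-inner products and $\infty$ duality}

Tensor two copies of $B^CC$ over $BC$, and divide by graded commutators with $BC$. The result consists of cyclic words with a first and a second special letter. Rotating the second special letter to the end identifies it with
$$B^C_CC=\prod_{i,j\geq0}(sC)^{\otimes i}\otimes C\otimes(sC)^{\otimes j}\otimes C.$$
The induced differential $\D$ applies $D$ to the ordinary letters and $D^C$ to the special ones. Its weight preserving part $\partial$ is the tensor product differential on each factor of the product. Exchanging the two copies of $B^CC$ is an involution $\tau$ which commutes with $\D$.

Since $B^CC$ is free of finite rank, pairing the last letter with $C^*$ identifies $B^C_CC$ with the complex of bimodule maps $B^{C^*}C\to B^CC$. A cycle $F\in B^C_CC$ is therefore a cobimodule map, and is called an \emph{A$_\infty$ co-inner product}. Its lowest component $F_{0,0}:C^*\to C$ is the slant product with its weight zero part $F_0\in C\otimes C$.

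\begin{defn}
An A$_\infty$ co-inner product $F$ is an \emph{$\infty$ duality structure} if $\tau F=F$ and $F_*:H_\bullet(B^{C^*}C)\to H_\bullet(B^CC)$ is an isomorphism.
\end{defn}

\begin{rem}
We leave the special letters unshifted, as in \cite{PT}. Shifting them, as in \cite{TZ}, affects only degrees and signs. With our convention $\tau$ is the usual graded flip on $C\otimes C$, so that a cocommutative diagonal is $\tau$-invariant, as required in the proof of \cite[Theorem 3.1.4]{TZ}.
\end{rem}

\section{Topological constructions}

\subsection{A formula for the $\infty$ duality}

Let $X$ be a finite simplicial complex with ordered vertices or, more generally, a finite $\Delta$-complex in which the closure $\overline\sigma$ of each simplex $\sigma$ is contractible. Put $C=C_\bullet X$. Let $B_\sigma\subset B^C_CC$ be the subspace in which all letters come from $C(\overline\sigma)$.

\begin{defn}
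An A$_\infty$ structure $D$ on $C$ is \emph{local} if $D(s\sigma)\in BC(\overline\sigma)$ for every simplex $\sigma$. A map $\chi:C\to B^C_CC$ is \emph{local} if $\chi(\sigma)\in B_\sigma$ for every $\sigma$. A \emph{diagonal} is a local chain map $\Delta:C\to C\otimes C$ with $\Delta v=v\otimes v$ for every vertex $v$.
\end{defn}

The Alexander--Whitney map $[v_0,\dots,v_n]\mapsto\sum_i[v_0,\dots,v_i]\otimes[v_i,\dots,v_n]$ is a coassociative diagonal, so \eqref{cobar} is a local A$_\infty$ structure. From now on $D$ is any local A$_\infty$ structure. Each $B_\sigma$ is then a subcomplex.

For a vertex $v$, put $e_v=\un v\,\un v\in C\otimes C$. This is a cycle for $\D$. Indeed, with $x=sv$, locality and degree force $Dx=\lambda x^2$ for a scalar $\lambda$. Hence $D^C\un v=\lambda(x\un v-\un vx)$, and $\D e_v=\lambda(xe_v-e_vx)$, which is zero as a cyclic word.

Let $\epsilon:C\to\mathbb Q$ be the augmentation. For $z\in B^C_CC$ with weight zero part $z_0$, write $\epsilon(z)=(\epsilon\otimes\epsilon)(z_0)$. Fix a simplex $\sigma$, a vertex $v$ of $\sigma$, and an operator $k$ of degree $1$ on $C(\overline\sigma)$ with
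$$\partial k+k\partial=1-p,\qquad\text{where } p(c)=\epsilon(c)v.$$
Such a $k$ exists because $\overline\sigma$ is contractible. Extend these maps to ordinary letters by $k(sc)=-s(kc)$ and $p(sc)=s(pc)$. On words of length $m$ in $B_\sigma$, define
$$K=\sum_{i=1}^m p^{\otimes(i-1)}\otimes k\otimes1^{\otimes(m-i)},\qquad\text{so that}\qquad 1-\partial K-K\partial=p^{\otimes m}.$$
Let $H=\sum_j(-K\D_+)^jK$ be the resulting operator on $B_\sigma$.

\begin{lem}[Cone identity]\label{cone}
For every $z\in B_\sigma$ of degree $\geq0$,
$$\D Hz+H\D z=z-\epsilon(z)\,e_v.$$
\end{lem}

\begin{proof}
In Lemma \ref{series}, the operator $P=p^{\otimes m}$ takes values in words all of whose letters come from $v$. Such a word of weight $n$ has degree $-n$. In degrees $\geq0$, therefore, $P$ is the map $z\mapsto\epsilon(z)e_v$. The factor $(1+\D_+K)^{-1}$ does not change the weight zero part of $z$, and the factor $(1+K\D_+)^{-1}$ fixes $e_v$ because $\D_+e_v=0$.
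\end{proof}

In a simplicial complex we take for $k$ the cone $k_v[w_0,\dots,w_m]=[v,w_0,\dots,w_m]$, read as an oriented simplex and as zero if a vertex repeats. We then write $K_v$ and $H_v$ for $K$ and $H$. These operators do not depend on $\sigma$, in the sense that they commute with the inclusion $B_\rho\subset B_\sigma$ for every face $\rho$ containing $v$.

\begin{prop}\label{formula}
Let $X$ be a simplicial complex. The formula
\begin{equation}\label{chi}
\chi[v_0,\dots,v_n]=H_{v_0}H_{v_1}\cdots H_{v_{n-1}}e_{v_n},\qquad v_0<\dots<v_n,
\end{equation}
defines a local chain map $\chi:C\to B^C_CC$ whose weight zero part is the Alexander--Whitney diagonal.
\end{prop}

\begin{proof}
For $\sigma=[v_0,\dots,v_n]$, all the operators in \eqref{chi} act on $B_\sigma$, so $\chi$ is local. For $n=0$ we know that $\D e_{v_0}=0$. Let $n\geq1$. By Lemma \ref{cone}, we have $\D H_v=1-H_v\D$ in positive degrees, and $\D H_ve_w=e_w-e_v$. Moving $\D$ to the right gives
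\begin{align*}
\D\chi(\sigma)={}&\sum_{i=0}^{n-2}(-1)^iH_{v_0}\cdots\widehat{H_{v_i}}\cdots H_{v_{n-1}}e_{v_n}\\
&+(-1)^{n-1}H_{v_0}\cdots H_{v_{n-2}}(e_{v_n}-e_{v_{n-1}}),
\end{align*}
and this is $\chi(\partial\sigma)$, term by term.

In weight zero, $H_v$ reduces to $K_v=k_v\otimes1+p\otimes k_v$. For $v=v_0$, this operator carries the Alexander--Whitney diagonal of $[v_1,\dots,v_n]$ to that of $[v_0,\dots,v_n]$.
\end{proof}

The next statement is needed only if simplices have identified faces, or if one wants a different weight zero part, such as $D_2$.

\begin{prop}\label{general}
Every diagonal $\Delta$ is the weight zero part of a local chain map $\chi:C\to B^C_CC$.
\end{prop}

\begin{proof}
Choose an operator $H=H_\sigma$ as above for each simplex. Put $\chi(v)=e_v$ on vertices and, in order of increasing dimension,
$$\chi(\sigma)=\Delta\sigma+H_\sigma z,\qquad z=\chi(\partial\sigma)-\D\Delta\sigma\in B_\sigma.$$
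If the claim holds on the faces of $\sigma$, then $z$ is a cycle of degree $\geq0$ with weight zero part $\Delta\partial\sigma-\partial\Delta\sigma=0$. Hence $H_\sigma z$ has no weight zero part, and $\D H_\sigma z=z$ by Lemma \ref{cone}. The last equation says $\D\chi(\sigma)=\chi(\partial\sigma)$.
\end{proof}

Recall that $X$ is a Poincar\'e duality space of dimension $d$, with fundamental class $[X]\in H_dX$, if capping with $[X]$ is an isomorphism $H^\bullet X\to H_{d-\bullet}X$.

\begin{thm}\label{main}
Let $X$ be a compact triangulated Poincar\'e duality space whose closed simplices are contractible, and let $\mu\in C_dX$ represent $[X]$. Give $C=C_\bullet X$ any local A$_\infty$ structure, for example the Alexander--Whitney one. Let $\chi$ be the local chain map of Proposition \ref{formula} or \ref{general}, and let $\Delta$ be its weight zero part. Then
$$F=\tfrac12\big(\chi(\mu)+\tau\chi(\mu)\big)$$
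is an $\infty$ duality structure with $F_0=\frac12(\Delta\mu+\tau\Delta\mu)$. Moreover, $F:B^{C^*}C\to B^CC$ is a homotopy equivalence of cobimodules.
\end{thm}

\begin{proof}
Since $\mu$ is a cycle and $\chi$ and $\tau$ are chain maps, $F$ is a cycle. It is symmetric because $\tau^2=1$. The map $\frac12(\Delta+\tau\Delta)$ is a diagonal, and the cap product on homology may be computed from any diagonal. So $F_{0,0}$ induces capping with $[X]$, up to the sign convention for the slant product, and is a quasi-isomorphism. Now apply Proposition \ref{invert}.
\end{proof}

\begin{rem}
Formula \eqref{chi} has integer coefficients whenever $D$ does. Also, a bounded acyclic complex of free modules has a contraction $k$, and $k\partial k$ is then a contraction of square zero. The proof of Theorem \ref{main} therefore works over any commutative ring containing $\frac12$ for which $X$ satisfies Poincar\'e duality.
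\end{rem}

\subsection{BV structures}

The applications in \cite{TZ} follow from the same two published results that are used there.

The first is \cite[Theorem 2]{T2}. Let $A$ be an A$_\infty$ algebra with a strict unit, and let $F:A\to A^*$ be a symmetric A$_\infty$ bimodule map. Suppose there is an A$_\infty$ bimodule map $A^*\to A$ which inverts the map $HH^\bullet(A,A)\to HH^\bullet(A,A^*)$ induced by $F$. Then the cup product and the dual of Connes' operator, compared through this isomorphism, form a BV algebra.

The second is the theorem of Jones \cite{J} that $HH^\bullet(C^\bullet X,C_\bullet X)\cong H_\bullet LX$ for simply connected $X$, where $LX$ is the free loop space.

\begin{cor}
For $X$ as in Theorem \ref{main}, $HH^{\bullet+d}(C^\bullet X,C_\bullet X)$ is a unital BV algebra. If $X$ is simply connected, then so is $H_{\bullet+d}LX$.
\end{cor}

\begin{proof}
Use the Alexander--Whitney structure, for which $A=C^\bullet X$ is a strictly unital differential graded algebra. Dualizing Theorem \ref{main} gives a symmetric homotopy equivalence of A$_\infty$ bimodules $A\to A^*$. It and its homotopy inverse induce mutually inverse maps on Hochschild cohomology, so the two results apply.
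\end{proof}

\appendix

\section{The one and two dimensional cases}\label{low}

The circle is computed in \cite[Appendix B]{TZ}, where the question of an explicit calculation for surfaces is raised. We show how both cases come out of \eqref{chi} for the Alexander--Whitney structure.

\subsection{The terms of the series}

Write $x_\rho=s\rho$ and $\br\rho=\sum\un{\rho'}\,\un{\rho''}$, so that $e_v=\br v$. The definition of $D^C$ and coassociativity give
$$\D_+\br\rho=\sum\Big(x_{\rho'}\br{\rho''}-(-1)^{|\rho'|}\br{\rho'}x_{\rho''}\Big).$$
Let $v$ be the smallest vertex of the ambient simplex, write $v\rho$ for $k_v\rho$, and let $W$ be a word in ordinary letters. From the definition of $K_v$,
$$K_v\br\rho=\br{v\rho},\qquad K_v\big(x_\alpha W\br\rho\big)=-x_{v\alpha}W\br\rho\quad\text{if }\dim\alpha>0.$$
The remaining terms of $H_v=\sum_j(-K_v\D_+)^jK_v$ are generated by one rule.

\begin{proposition}\label{rule}
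Suppose that the first simplex appearing in $W\br\rho$ has positive dimension and contains $v$. Then
$$-K_v\D_+\big(W\br\rho\big)=-\sum(-1)^{|\rho''|(|W|+|\rho'|)}\,x_{v\rho''}\,W\br{\rho'}.$$
\end{proposition}

\begin{proof}
The terms of $\D_+(W\br\rho)$ in which a letter is rotated to the front add up to $-\sum(-1)^{|\rho''|(|W|+|\rho'|)}x_{\rho''}W\br{\rho'}$. All other terms begin with an ordinary letter containing $v$, which $k_v$ annihilates. The terms that begin with a vertex add up to $(x_v-x_w)W\br\rho$, where $w$ is the last vertex of $\rho$. Since $p(x_v-x_w)=0$, only the summand of $K_v$ which cones the first letter contributes.
\end{proof}

\subsection{The 1-simplex}

Put $g_{ij}=1+x_{ij}$, an invertible element of $BC$. We have $K_0e_1=\br{01}$, and Proposition \ref{rule} multiplies on the left by $-x_{01}$ at each step. Thus
$$\chi[0,1]=g_{01}^{-1}\br{01}.$$
Up to sign and orientation conventions, this is the solution stated in \cite[Appendix B]{TZ}.

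\subsection{The 2-simplex}

Put $y=x_{012}$. Then $K_0\chi[1,2]=\br{012}+y\,g_{12}^{-1}\br{12}$, and Proposition \ref{rule} with $v=0$ reads
\begin{align*}
W\br{012}&\mapsto-x_{02}W\br{012}+(-1)^{|W|}yW\br{01},& W\br{01}&\mapsto-x_{01}W\br{01},\\
W\br{12}&\mapsto-x_{02}W\br{12}-(-1)^{|W|}yW\br1,& W\br1&\mapsto-x_{01}W\br1.
\end{align*}
Summing over all iterations gives
\begin{align*}
\chi[0,1,2]={}&g_{02}^{-1}\br{012}+g_{01}^{-1}\,y\,g_{02}^{-1}\br{01}\\
&+g_{02}^{-1}\,y\,g_{12}^{-1}\br{12}+g_{01}^{-1}\,y\,g_{02}^{-1}\,y\,g_{12}^{-1}\br1.
\end{align*}
These are the four terms found in \cite{FRT}, whose formally inverted edges correspond to the series $g_{ij}^{-1}$. For a closed oriented triangulated surface, the $\infty$ duality structure is obtained by adding this expression over the triangles, with their orientation signs, and applying $\frac12(1+\tau)$.

\end{document}
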